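\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ob}{\overline{\Omega}}
\allowdisplaybreaks

\begin{document}
\title{Two-sided bounds for the fundamental solution to the heat equation\\
with a diffusive dynamical boundary condition in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove matching upper and lower bounds for the fundamental solution to the heat equation with a diffusive dynamical boundary condition, in Lipschitz graph domains and in bounded Lipschitz domains with connected boundary. The coefficients are only bounded and measurable. The bounds hold for all times, with constants independent of the interior capacity, the boundary capacity and the surface diffusivity. They follow from a two-sided estimate for a single kernel with two time variables. In smooth bounded domains this estimate has the form of the explicit half-space formula. In Lipschitz domains it contains additional factors determined by harmonic measure.
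\end{abstract}

\section{Introduction}
We study the following problem in a domain $\Omega\subset\R^N$, $N\ge2$, with boundary $\Gamma$:
\begin{equation}\tag{HDD}\label{HDD}
\left\{\begin{array}{ll}
\epsilon\partial_tu-\dv(A\nabla u)=0 & \mbox{in }\ \Omega\times(0,\infty),\\[2pt]
\delta\partial_tu-k\dv_\Gamma(A_\Gamma\nabla_\Gamma u)+\partial_Au=0 & \mbox{on }\ \Gamma\times(0,\infty),\\[2pt]
u=\phi\ \mbox{ in }\Omega\times\{0\}, & u=\psi\ \mbox{ on }\Gamma\times\{0\}.
\end{array}\right.
\end{equation}
Here $\epsilon>0$, $\delta>0$, $k\ge0$, and $\partial_A$ is the outer conormal derivative. The coefficients $A$ and $A_\Gamma$ are real, symmetric, bounded, measurable and uniformly elliptic, and $A_\Gamma$ acts on the tangent spaces of $\Gamma$. We assume that either
\begin{itemize}
\item[(G)] $\Omega$ is the domain above the graph of a Lipschitz function, or
\item[(B)] $\Omega$ is a bounded Lipschitz domain with connected boundary.
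\end{itemize}
The boundary condition describes a surface that stores heat, conducts it, and exchanges it with the interior. See \cite{VV} for well-posedness and \cite{GV} for the associated sticky diffusion.

In the half-space with $A$ and $A_\Gamma$ the identity, Ishige, Katayama and Kawakami found an explicit fundamental solution, first for $k=0$ \cite{IKK25} and then for $k>0$ \cite{IKK26}. They deduced two-sided bounds for fixed parameters and analyzed the diffusion limits, continuing \cite{FIK}. A half-space formula was also used in \cite{CMN} to prove large deviations. These works rely on separating the normal and tangential variables. In bounded Lipschitz domains, the existence of a continuous kernel for $k=0$ was shown in \cite{AS}. For the limiting problem $\epsilon=k=0$, ter Elst and Ouhabaz \cite{EO} proved Poisson upper bounds in $C^{1+\kappa}$ domains. Kajino and Murugan \cite{KM} and Cao and Chen \cite{CC} proved two-sided bounds for that problem in uniform domains, with surface measure replaced by harmonic measure. For $k>0$ we know of no published two-sided bound for \eqref{HDD} outside the half-space. The usual approach through the parabolic Harnack inequality is not available, because the measure $\epsilon\dd x+\delta\dd\sigma$ is not doubling.

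In this paper we determine the size of the fundamental solution in cases (G) and (B), for all times and uniformly in $\epsilon$, $\delta$ and $k$. Thus one estimate covers all the parameter regimes in which diffusion limits are taken.
\medskip

We fix some notation. Let $\sigma$ be surface measure, and set
\begin{gather*}
n:=N-1,\qquad d(x):=\operatorname{dist}(x,\Gamma),\qquad \Delta(x,r):=\Gamma\cap B(x,r),\\
D:=\operatorname{diam}\Omega\in(0,\infty],\qquad v(r):=\min\{r,D\}^n,\qquad \rho=\rho(\ell):=\ell+\sqrt{k\ell}.
\end{gather*}
Unless stated otherwise, the positive constants $c$ and $C$ depend only on $\Omega$, $A$ and $A_\Gamma$. We write $f\lesssim g$ for $f\le Cg$. If an expression $F_c$ contains a constant $c$ in an exponent, then $f\asymp F_c$ means $C^{-1}F_C\le f\le CF_{1/C}$.

Solutions to \eqref{HDD} are given by the semigroup on $L^2(\Ob,\epsilon\dd x+\delta\dd\sigma)$ of the closed form
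\[
\E=\E_\Omega+k\E_\Gamma,\qquad
\E_\Omega(u,w):=\int_\Omega A\nabla u\cdot\nabla w\dd x,\qquad
\E_\Gamma(u,w):=\int_\Gamma A_\Gamma\nabla_\Gamma u\cdot\nabla_\Gamma w\dd\sigma,
\]
with domain $\{u\in H^1(\Omega):ku|_\Gamma\in H^1(\Gamma)\}$. As in \cite{IKK26}, the fundamental solution $G$ is normalized by
\[
u(x,t)=\int_\Omega G(x,y,t)\phi(y)\dd y+\frac\delta\epsilon\int_\Gamma G(x,y,t)\psi(y)\dd\sigma(y).
\]
Let $G_0$ be the Dirichlet heat kernel of $\dv(A\nabla)$ in $\Omega$.

\begin{theorem}\label{T1}
For each $k\ge0$ there is a continuous function $K(x,y;s,\ell)\ge0$ on $\Ob\times\Ob\times(0,\infty)^2$, symmetric in $x,y$ and independent of $\epsilon$ and $\delta$, such that
\begin{equation}\label{rep}
G(x,y,t)=G_0\Big(x,y,\frac t\epsilon\Big)+\int_0^{t/\delta}K\Big(x,y;\frac{t-\delta\ell}{\epsilon},\ell\Big)\dd\ell .
\end{equation}
The function $G$ is continuous on $\Ob\times\Ob\times(0,\infty)$.
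\end{theorem}
The function $K$ is constructed in Section~4. One should think of $s$ as the time spent in the interior and of $\ell$ as the boundary local time. For $k=0$, $K$ is the regular part of Grebenkov's full propagator \cite{Gre}, which he expressed through Dirichlet-to-Neumann operators in smooth domains. The reduction to a process on the boundary goes back to Sato and Ueno \cite{SU}. In the half-space, the formula of \cite{IKK26} reads
\begin{equation}\label{flat}
K=\frac{x_N+y_N+\ell}{(4\pi)^{N/2}s^{3/2}(s+k\ell)^{n/2}}
\exp\Big(-\frac{|x'-y'|^2}{4(s+k\ell)}-\frac{(x_N+y_N+\ell)^2}{4s}\Big).
\end{equation}

Our main result is the substitute for \eqref{flat} in general. In case (G), let $h$ be a positive solution to $\dv(A\nabla h)=0$ in $\Omega$ that vanishes on $\Gamma$. In case (B), let $h$ be a positive first Dirichlet eigenfunction. Let $\omega^x$ be the harmonic measure of $\dv(A\nabla)$ with pole $x$; it is the unit mass at $x$ if $x\in\Gamma$. For $x\in\Ob$ set
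\[
h(x,r):=\sup_{\Omega\cap B(x,r)}h,\qquad
\theta(x,r,R):=\begin{cases}\dfrac{R\,h(x,r)}{r\,h(x,R)}&\mbox{if }r<R,\\ 1&\mbox{if }r\ge R.\end{cases}
\]
For $x\in\Gamma$, the factor $\theta$ compares the mean densities of harmonic measure on $\Delta(x,r)$ and $\Delta(x,R)$. Given $s,\ell>0$, define
\begin{gather*}
H(x):=\frac{\sqrt s\,h(x)}{h(x,\sqrt s)},\qquad
\Theta_c(x):=\int_\Gamma\theta(\xi,\rho,\sqrt s)\,e^{-c|x-\xi|^2/s}\,\omega^x({\rm d}\xi),\\
W_c(x,y):=H(x)\Theta_c(y)+\Theta_c(x)H(y)+\ell\,\Theta_c(x)\Theta_c(y),\\
\Psi_c(x,y):=\frac1{v(\sqrt{s+k\ell})}\exp\Big(-c\frac{|x-y|^2}{s+k\ell}-c\frac{(d(x)+d(y)+\ell)^2}{s}\Big).
\end{gather*}

\begin{theorem}\label{T2}
For all $k\ge0$, $x,y\in\Ob$ and $s,\ell>0$ with $\min\{\sqrt s,\ell\}\le D$,
\begin{equation}\label{main}
K(x,y;s,\ell)\asymp s^{-3/2}e^{-cs/D^2}\,W_c(x,y)\,\Psi_c(x,y).
\end{equation}
The constants are independent of $k$.
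\end{theorem}
In case (G) we have $D=\infty$, so there is no restriction on $s$ and $\ell$. On the boundary,
$W_c(\xi,\eta)=\ell\,\theta(\xi,\rho,\sqrt s)\,\theta(\eta,\rho,\sqrt s)$.
Two-sided bounds for $G_0$ are known (see (H4) below), so the next theorem gives a complete description of $G$.

\begin{theorem}\label{T3}
Let $T_*:=\max\{\epsilon D^2,\delta D\}$. The following hold for $x,y\in\Ob$, with constants independent of $\epsilon$, $\delta$ and $k$.
\begin{itemize}
\item[\rm(1)] If $0<t\le T_*$, and in particular for all $t>0$ in case {\rm(G)},
\[
G(x,y,t)\asymp G_0\Big(x,y,\frac t\epsilon\Big)+\int_0^{t/\delta}\Big[s^{-3/2}e^{-cs/D^2}W_c(x,y)\Psi_c(x,y)\Big]_{s=(t-\delta\ell)/\epsilon}\dd\ell .
\]
\item[\rm(2)] In case {\rm(B)}, if $t\ge T_*$, then $G(x,y,t)\asymp\epsilon/(\epsilon D^N+\delta D^{n})$.
\end{itemize}
\end{theorem}

The estimates take simpler forms in several situations.
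\begin{theorem}\label{T4}
\begin{itemize}
\item[\rm(1)] If $h\asymp d$, then $W_c(x,y)$ may be replaced by $d(x)+d(y)+\ell$ in Theorems~{\rm\ref{T2}} and~{\rm\ref{T3}}.
\item[\rm(2)] If $A$ is the identity, then $\Theta_c(x)$ may be replaced by $\theta(x,d(x)+\rho,\sqrt s)$ in these theorems.
\item[\rm(3)] Let $k>0$, and allow the constants to depend on $\epsilon,\delta,k$. Then
\[
G(x,y,t)\asymp G_0\Big(x,y,\frac t\epsilon\Big)+t^{-\frac{N-1}2}\exp\Big(-c\frac{|x-y|^2+d(x)^2+d(y)^2}{t}\Big),\qquad 0<t\le1.
\]
In case {\rm(G)}, $G(x,y,t)\asymp t^{-N/2}e^{-c|x-y|^2/t}$ for $t\ge1$.
\item[\rm(4)] For $\xi,\eta\in\Gamma$, $r=|\xi-\eta|$ and $0<\ell\le D$, uniformly in $k\ge0$,
\[
\int_0^\infty K(\xi,\eta;s,\ell)\dd s\asymp\frac{e^{-cr^2/\rho^2}}{v(\rho)}+\frac{\ell\,\theta(\xi,\rho,r)\,\theta(\eta,\rho,r)}{(\rho+r)^N}.
\]
\end{itemize}
\end{theorem}

\begin{remark}\rm
(1) The condition $h\asymp d$ holds if $\Omega$ is a bounded $C^{1,1}$ domain and $A$ is Lipschitz. The estimate then has the form \eqref{flat}. This is false in general Lipschitz domains. For the Laplacian in a plane sector with vertex $0$ and opening $\vartheta$, we have $\theta(0,\rho,\sqrt s)\asymp(\rho/\sqrt s)^{\pi/\vartheta-1}$ for $\rho\le\sqrt s$.

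(2) With $\ell=t/\delta$, the integral in Theorem~\ref{T4}~(4) is the boundary kernel of the problem with $\epsilon=0$, called (LDD) in \cite{IKK26}.

(3) Harmonic measure may be singular with respect to $\sigma$ under our assumptions. We do not identify the best constants in the exponentials.
\end{remark}

The Laplace transform of $K$ in $s$ is the kernel of a semigroup on $\Gamma$ with time variable $\ell$. We bound this kernel by combining a H\"older estimate that is uniform in $k$ with Davies' weighted energy method \cite{Dav}. A perturbation series then produces the factor $\theta$. To obtain bounds that are pointwise in $s$, we decompose $K$ according to the depth reached in $\Omega$. This step is in the spirit of the separation of large jumps in \cite{BGK}.

The paper is arranged as follows. Section~2 collects facts on the Dirichlet problem and proves the H\"older estimate. Section~3 treats the boundary semigroups. Theorems~\ref{T1}--\ref{T3} are proved in Section~4, and Theorem~\ref{T4} in Section~5.

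\section{Preliminaries}
In case (B) we normalize $D=1$ and fix a small $r_*\in(0,1)$, so that $\Omega$ is a Lipschitz graph domain in a ball of radius much larger than $r_*$ about each boundary point. In case (G) we put $r_*=\infty$. Let $R_\ell:=\min\{\rho(\ell),r_*\}$. Then
\[
\sigma(\Delta(\xi,r))\asymp v(r),\qquad R_\ell^n\asymp v(\rho(\ell)),\qquad \rho(t\ell)\ge t\rho(\ell)\quad(0<t\le1).
\]
Any $\xi,\eta\in\Gamma$ are joined by a curve in $\Gamma$ of length at most $C|\xi-\eta|$. We write $\|\cdot\|$ and $\|\cdot\|_\Gamma$ for the $L^2$ norms on $\Omega$ and $\Gamma$. For $a\le r_*$ we have the trace and Poincar\'e inequalities
\begin{equation}\label{tr}
\|u\|_\Gamma^2\lesssim a\|\nabla u\|^2+a^{-1}\|u\|^2,\qquad
\int_{\{d<a\}}u^2\lesssim a^2\|\nabla u\|^2+\min\Big\{\int_{\{d>a\}}u^2,\ a\|u\|_\Gamma^2\Big\}.
\end{equation}

Suppose that $u>0$ in $\Omega$, that $u$ is locally in $H^1$ up to $\Gamma$ and vanishes there, and that $f=-\dv(A\nabla u)$ is locally in $L^2$. Testing with $\varphi\min\{u/t,1\}$ and letting $t\to0$ shows that $\varphi\mapsto\int f\varphi-\E_\Omega(u,\varphi)$ is a nonnegative measure on $\Gamma$. We call it the flux of $u$. By linearity, if $u_1<u_2$ in $\Omega$ near a boundary point, then their fluxes are ordered near that point. Let $\omega$ be the flux of $h$.

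We use the following known properties. Here $\alpha\in(0,1)$ is a constant, which we decrease when necessary.
\begin{itemize}
\item[(H1)] $h(x,2r)\lesssim h(x,r)$ for $x\in\Ob$ and $r>0$, and $h(x,d(x))\lesssim h(x)$ for $x\in\Omega$.
\item[(H2)] $h(x,r)\lesssim(r/R)^\alpha h(x,R)$ for $d(x)\le r\le R\le D$.
\item[(H3)] $\omega(\Delta(\xi,r))\asymp r^{N-2}h(\xi,r)$ for $\xi\in\Gamma$ and $r\le D$.
\item[(H4)] For $x,y\in\Omega$ and $s>0$,
\[
G_0(x,y,s)\asymp\frac{h(x)h(y)}{h(x,\sqrt s)h(y,\sqrt s)}\,s^{-N/2}\exp\Big(-c\frac{|x-y|^2}s-c\frac s{D^2}\Big).
\]
\end{itemize}
Property (H4) is proved in \cite[Chapter~5]{GSC} for case (G) and in \cite[Section~7]{LSC} for case (B). Properties (H1)--(H3) are the Carleson estimate, the boundary H\"older estimate, and the comparison of harmonic measure with the Green function; see \cite{CFMS,KM}. In case (B) they apply because, by (H4), $h$ is comparable near $\Gamma$ to a Green function with fixed pole.

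Define $\nu_r({\rm d}\xi):=r\,h(\xi,r)^{-1}\omega({\rm d}\xi)$. For $\xi\in\Gamma$ and $r\le R\le D$, properties (H1)--(H3) give
\begin{equation}\label{nu}
\nu_r(\Delta(\xi,r))\asymp r^n,\qquad \nu_R=\theta(\cdot,r,R)\,\nu_r,\qquad
(r/R)^C\lesssim\theta(\xi,r,R)\lesssim(R/r)^{1-\alpha}.
\end{equation}
Since $\theta$ is multiplicative in the radii, it follows that
\begin{equation}\label{th}
\theta(\xi,\rho(\ell'),a)\lesssim(\ell/\ell')^{1-\alpha}\theta(\xi,\rho(\ell),a),\qquad \ell'\le\ell,\quad a\le D.
\end{equation}
By (H1), changing a radius or a center in $h$, $\theta$ or $\nu$ costs at most a power of the relevant ratio of lengths. We absorb such powers into exponential factors without comment.

For finite $a\le r_*$, we call a potential $V$ \emph{$a$-admissible} if $|V|\le a^{-2}$ and
\begin{equation}\label{adm}
\E_\Omega(u,u)+\int_\Omega Vu^2\ge c_1\big(\|\nabla u\|^2+a^{-2}\|u\|^2\big),\qquad u\in H^1(\Omega).
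\end{equation}
Constants in estimates involving $V$ may depend on $c_1>0$. Set $V_a:=a^{-2}\one_{\{d>a\}}$. By \eqref{tr}, there is $c_0>0$ such that $a^{-2}$, $a^{-2}/2$, $V_a$ and $V_a-c_0a^{-2}$ are $a$-admissible, with $c_1$ independent of $a$. Every bounded $V$ with positive infimum is admissible for some $a$ and $c_1$.

Let $G_0^V$ be the Dirichlet heat kernel of $\dv(A\nabla)-V$, and let $\pi^V(x,s;{\rm d}\xi)$ be the flux of $G_0^V(x,\cdot,s)$. We write $\pi=\pi^0$. Let $\Pi_Vf$ be the solution to $-\dv(A\nabla u)+Vu=0$ with $u=f$ on $\Gamma$. Integrating the definition of $\pi^V$ in $s$ shows that $\Pi_V$ has the kernel
\[
\Pi_V(x,{\rm d}\xi)=\int_0^\infty\pi^V(x,s;{\rm d}\xi)\dd s .
\]
In particular $\omega^x=\int_0^\infty\pi(x,s;\cdot)\dd s$.

\begin{lemma}\label{Lpi}
Let $x\in\Omega$, $s>0$, and write $r=|x-\xi|$.
\begin{itemize}
\item[\rm(1)] We have
\begin{gather}
\pi(x,s;{\rm d}\xi)\asymp H(x)\,s^{-\frac{n+3}2}e^{-cr^2/s-cs/D^2}\,\nu_{\sqrt s}({\rm d}\xi),\label{pi1}\\
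\omega^x({\rm d}\xi)\asymp\frac{h(x)}{h(x,r)}r^{-n}\nu_r({\rm d}\xi),\qquad
\int_0^s\pi(x,s';{\rm d}\xi)\dd s'\asymp e^{-cr^2/s}\omega^x({\rm d}\xi).\label{pi2}
\end{gather}
\item[\rm(2)] Let $V$ be $a$-admissible and $r_a:=\min\{r,a\}$. Then
\begin{gather}
\Pi_V(x,{\rm d}\xi)\lesssim\frac{h(x)}{h(x,r_a)}r_a^{-n}e^{-cr/a}\nu_{r_a}({\rm d}\xi),\qquad
\int_\Gamma e^{cr/a}\,\Pi_V(x,{\rm d}\xi)\lesssim1,\label{pi3}\\
\pi^V(x,s;{\rm d}\xi)\lesssim a^{-n-2}e^{-cs/a^2-cr/a}\nu_a({\rm d}\xi)\qquad\mbox{if }d(x)\ge a/2.\label{pi4}
\end{gather}
\end{itemize}
\end{lemma}
{\bf Proof.}
Comparing fluxes in (H4) gives \eqref{pi1}. Up to the exponential factor, the density of $\pi$ with respect to $\omega$ is $h(x)s^{-N/2}h(\xi,\sqrt s)^{-2}$. By (H2) and $N\ge2$,
\begin{equation}\label{tail}
\int_{r^2}^{D^2}s^{-N/2}h(\xi,\sqrt s)^{-2}\dd s\lesssim r^{2-N}h(\xi,r)^{-2}.
\end{equation}
The exponential factor controls the times $s<r^2$ and $s>D^2$. This gives the upper bounds in \eqref{pi2}. The lower bounds follow by integrating over $[m/2,m]$, with $m=r^2$ and $m=\min\{s,r^2\}$ respectively.

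For (2), put $t=\min\{\sqrt s,a\}$. We claim that
\begin{equation}\label{GV}
G_0^V(x,y,s)\lesssim\frac{h(x)h(y)}{h(x,t)h(y,t)}t^{-N}e^{-cs/a^2-c|x-y|^2/s}.
\end{equation}
Since $G_0^V\le e^{s/a^2}G_0$, this holds with $e^{s/a^2}$ in place of $e^{-cs/a^2}$, which suffices for $s\le2a^2$. For $s\ge2a^2$, \eqref{adm} gives
\[
G_0^V(x,y,s)\lesssim e^{-c_1s/a^2}\|G_0(x,\cdot,a^2)\|\,\|G_0(y,\cdot,a^2)\|.
\]
By (H4), this is \eqref{GV} without the Gaussian factor. A weighted geometric mean of the two bounds proves the claim. Taking fluxes gives \eqref{pi4}, and integrating with \eqref{tail} gives the first bound in \eqref{pi3}. The annulus $r\asymp2^jd(x)\le a$ has mass $O(2^{-j\alpha})$ by (H2), and the region $r>a$ is controlled by the exponential. This gives the second bound in \eqref{pi3}. $\Box$
\medskip

We next prove a H\"older estimate at the scale $R_\ell$, uniformly in $k$.
\begin{lemma}\label{LH}
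Let $\ell\le r_*$. Suppose that $u$ is locally in the domain of $\E$, that
\[
\E(u,\varphi)=\int_\Omega f_1\varphi\dd x+\int_\Gamma f_2\varphi\dd\sigma
\]
for all compactly supported $\varphi$ in that domain, and that $|u|,\ \ell^2|f_1|,\ \ell|f_2|\le1$. Then
\[
|u(\xi)-u(\eta)|\lesssim(|\xi-\eta|/R_\ell)^\alpha,\qquad\xi,\eta\in\Gamma.
\]
\end{lemma}
{\bf Proof.}
We flatten the boundary by a bi-Lipschitz map, which preserves the ellipticity of both forms. We also dilate so that $\ell=1$; this replaces $k$ by $k/\ell$. Write $\Delta_r$ for concentric balls in $\R^n$ and $\nabla'$ for the gradient in $\R^n$.

\underline{Step 1.} Let $k\ge1$ and $R:=\min\{\sqrt k,r_*\}\asymp R_1$. For $r\le R$ put $b=\min\{r,1\}$, so that $r^2/b\le k$. Caccioppoli's inequality, with a cutoff supported in $\Delta_{2r}\times[0,2b)$, gives
\begin{equation}\label{cac}
\int_{\Delta_r\times(0,b)}|\nabla u|^2+k\int_{\Delta_r}|\nabla'u|^2\lesssim r^n/b+kr^{n-2}\lesssim kr^{n-2}.
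\end{equation}
Let $w$ be the $\E_\Gamma$-harmonic function in $\Delta_r$ with $\varphi:=u-w\in H^1_0(\Delta_r)$. By Poincar\'e's inequality, the extension $\tilde\varphi=\varphi(x')(1-x_N/b)_+$ satisfies $\|\nabla\tilde\varphi\|^2\lesssim(r^2/b)\|\nabla'\varphi\|_\Gamma^2$. Testing with $\tilde\varphi$ and using \eqref{cac}, we get
\[
k\|\nabla'\varphi\|_\Gamma\lesssim(r^2/b)^{1/2}(kr^{n-2})^{1/2}+r^{1+n/2},
\qquad\mbox{hence}\qquad r^{2-n}\|\nabla'\varphi\|_\Gamma^2\lesssim r/R .
\]
Let $J(r):=r^{2-n}\int_{\Delta_r}|\nabla'u|^2$. De Giorgi's estimate for $w$, with some exponent $\alpha_0>0$, yields
\[
J(tr)\le Ct^{2\alpha_0}J(r)+Ct^{2-n}r/R,\qquad 0<t<1.
\]
Also $J(R)\lesssim1$ by \eqref{cac}. Campanato's iteration gives $J(r)\lesssim(r/R)^{2\alpha}$, and Morrey's lemma gives the assertion (see \cite[Chapter~III]{Gia}). This step uses the equation only in a ball of radius $CR$.

\underline{Step 2.} Let $k<1$. We first show that, on half-balls,
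\begin{equation}\label{osc}
\operatorname{osc}_{B^+_{r/4}}u\le(1-c)\operatorname{osc}_{B_r^+}u+Cr,\qquad k\le r\le1 .
\end{equation}
We follow Moser \cite{Mos}. After dilating to $r=1$ we still have $k\le1$. It suffices to consider a solution $z\ge0$, with sources bounded by some $F>0$, such that $z\ge1$ on half of $B^+_{1/2}$, and to prove $z+F\ge c$ in $B_{1/4}^+$.

Let $\zeta$ be a cutoff, $\mu={\rm d}x+{\rm d}\sigma$, and $w=(-\log(z+F))_+$. Testing with $\zeta^2/(z+F)$ gives $\int\zeta^2|\nabla w|^2\lesssim1$. By the Poincar\'e and trace inequalities, $w$ is bounded in $L^2(\mu)$ on $B_{1/2}^+$ and its flat boundary. Moreover $w$ is a subsolution with sources bounded by $1$. Test with $\zeta^2(w+1)^{p-1}$, $p\ge2$, and discard the nonnegative gradient term that comes from $k\E_\Gamma$. Since $k\le1$, we obtain
\[
\|\nabla(\zeta(w+1)^{p/2})\|^2\lesssim p^2\int(\zeta^2+|\nabla\zeta|^2)(w+1)^p\dd\mu .
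\]
As $H^1\subset L^{2N/n}(\mu)$, iteration gives $w\le C$ in $B^+_{1/4}$. This proves \eqref{osc}.

Therefore $\operatorname{osc}_{B_r^+}u\lesssim r^\alpha$ for $r\ge k$. For smaller $r$, apply Step~1 with $\ell=k$ to $k^{-\alpha}(u-\mbox{const})$. $\Box$
\medskip

We often use this lemma together with the following observation. If $0\le u\lesssim1$ and $u$ satisfies its conclusion, then $u\ge u(\xi)/2$ on a ball of radius $cR_\ell u(\xi)^{1/\alpha}$. Hence
\begin{equation}\label{int}
u(\xi)^{p+n/\alpha}\le C_pR_\ell^{-n}\int_{\Delta(\xi,R_\ell)}u^p\dd\sigma,\qquad p\ge1 .
\end{equation}

\section{Estimates for boundary semigroups}
For admissible $V$, let
\[
\Lambda_V(f,g):=\E_\Omega(\Pi_Vf,\tilde g)+\int_\Omega V\,(\Pi_Vf)\,\tilde g
\]
be the Dirichlet-to-Neumann form, where $\tilde g$ is any extension of $g$. Let $L_V$ be the self-adjoint operator in $L^2(\Gamma)$ with form $k\E_\Gamma+\Lambda_V$. The form domain is $H^1(\Gamma)$ if $k>0$ and $H^{1/2}(\Gamma)$ if $k=0$. The semigroup $Q_\ell^V:=e^{-\ell L_V}$ preserves positivity, since $\Lambda_V(|f|,|f|)\le\Lambda_V(f,f)$. The freedom to choose $\tilde g$ gives the identity of forms
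\begin{equation}\label{diff}
L_{V'}-L_V=\Pi_{V'}^*(V'-V)\Pi_V .
\end{equation}
Set
\[
e_a(r,\ell):=\frac\ell a+\frac{r^2}{a^2+ar+k\ell},\qquad E_a(r,\ell):=\frac{e^{-c\,e_a(r,\ell)}}{v(a+\sqrt{k\ell})},
\]
where $c$ may decrease from line to line. Considering the larger of $r_1$ and $r_2$, we see that
\begin{equation}\label{sub}
e_a(r,\ell_1+\ell_2)\lesssim e_a(r_1,\ell_1)+e_a(r_2,\ell_2)\qquad\mbox{if }r\le r_1+r_2 .
\end{equation}

\begin{proposition}\label{Pup}
Let $V$ be $a$-admissible. Then $Q_\ell^V$ has a symmetric kernel $q^V_\ell(\xi,\eta)$, continuous in $(\xi,\eta,\ell)$, and
\begin{gather}
0\le q_\ell^V(\xi,\eta)\lesssim v(\rho(\ell))^{-1}e^{-c\,e_a(|\xi-\eta|,\ell)},\label{qup}\\
|q_\ell^V(\xi,\eta)-q_\ell^V(\xi',\eta)|\lesssim R_\ell^{-n}(|\xi-\xi'|/R_\ell)^\alpha\qquad\mbox{if }\ell\le a.\label{qH}
\end{gather}
\end{proposition}
{\bf Proof.}
We begin with a qualitative bound. Let $U=\Pi_Vu$ and $\mu={\rm d}x+{\rm d}\sigma$. Test the equation for $U$ with truncated powers of $U$, and discard the contribution of $k\E_\Gamma$. This shows that $U\in L^p(\mu)$ and $L_Vu\in L^p(\Gamma)$ imply $U\in L^{pN/n}(\mu)$. For large $p$, Moser's iteration gives $U\in L^\infty$. Hence
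\[
\|u\|_\infty\le C_0\sum_{j\le m}\|L_V^ju\|_\Gamma,\qquad m=m(N),
\]
where we need no control of $C_0$. By the spectral theorem, $M(\ell):=R_\ell^{n/2}\|Q^V_\ell\|_{2\to\infty}=O(\ell^{-m})$ as $\ell\to0$.

Let $\ell\le a$, $\|f\|_\Gamma=1$ and $u=Q_\ell^Vf$. Both $u$ and $\ell L_Vu$ are bounded by $CM(\ell/2)R_\ell^{-n/2}$. By \eqref{pi3}, so is $U$. Apply Lemma~\ref{LH} with $f_1=-VU$ and $f_2=L_Vu$, and compare $u(\xi)$ with its mean over $\Delta(\xi,tR_\ell)$. We obtain
\[
M(\ell)\le Ct^\alpha M(\ell/2)+Ct^{-n/2},\qquad0<t<1.
\]
Choosing $Ct^\alpha=2^{-m-1}$ and iterating gives $M(\ell)\lesssim1$, together with the corresponding H\"older bound for $u$.

For general $\ell$, put $\ell_0=\min\{\ell,a\}$, $R=R_{\ell_0}$, and write $Q^V_\ell=Q^V_{\ell_0/2}Q^V_{\ell-\ell_0}Q^V_{\ell_0/2}$. It follows that $Q^V_\ell$ has a continuous kernel, and that $R^nq^V_\ell$ is bounded and H\"older continuous at scale $R$ in each variable. This proves \eqref{qH}.

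Let $\chi$ be a bounded function with Lipschitz constant $\gamma\le c/a$, and put $w=e^\chi U$. By \eqref{adm} and \eqref{tr},
\begin{align*}
\E(U,e^{2\chi}U)+\int_\Omega Ve^{2\chi}U^2
&\ge\E(w,w)+\int_\Omega Vw^2-C\gamma^2\big(\|w\|^2+k\|w\|_\Gamma^2\big)\\
&\ge(c/a-Ck\gamma^2)\|w\|_\Gamma^2 .
\end{align*}
So $\|e^\chi Q_\ell^Ve^{-\chi}\|_{2\to2}\le\exp(-c\ell/a+Ck\gamma^2\ell)$. With $r=|\xi-\eta|$, the mean of $R^nq_\ell^V$ over $\Delta(\xi,R)\times\Delta(\eta,R)$ is therefore at most
\[
C\exp\big(-c\ell/a-\gamma(r-2R)+Ck\gamma^2\ell\big).
\]
Take $\gamma=c'r/(a^2+ar+k\ell)$ with $c'$ small. Since $R\le a+\sqrt{k\ell}$, we have $\gamma R\lesssim e_a(r,\ell)^{1/2}$, and the mean is at most $Ce^{-ce_a(r,\ell)}$. The argument for \eqref{int}, applied on $\Gamma\times\Gamma$, gives the same pointwise bound with a smaller $c$. Finally $v(\rho(\ell))\lesssim(1+\ell/a)^nR^n$, and \eqref{qup} follows. $\Box$
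\medskip

For constants $\lambda,\beta>0$ and bounded $f$, let $\Res_{\lambda,\beta}f$ be the bounded solution $u$ to
\[
\E(u,\varphi)+\lambda\int_\Omega u\varphi+\beta\int_\Gamma u\varphi=\int_\Omega f\varphi .
\]
It is unique, as one sees by testing with exponential weights. For $f\ge0$ it is nonnegative and decreasing in $\beta$, and $\Res_{\lambda,\beta}\lambda\le1$. On $\Gamma$,
\begin{equation}\label{res}
\Res_{\lambda,\beta}f=\int_0^\infty e^{-\beta\ell}Q_\ell^\lambda\Pi_\lambda^*f\dd\ell,\qquad
\Res_{\lambda,\beta}\lambda=\beta\int_0^\infty e^{-\beta\ell}(1-Q_\ell^\lambda1)\dd\ell .
\end{equation}

\begin{lemma}\label{Lsm}
\begin{itemize}
\item[\rm(1)] If $a\le r_*$, $\lambda=a^{-2}$ and $\beta\ge1/a$, then $\Res_{\lambda,\beta}\lambda\lesssim(a\beta)^{-c}$ on $\Gamma$.
\item[\rm(2)] If $b=\rho(\ell)\le r_*$, $\lambda=b^{-2}$, $M\ge1$, $t\ge0$ and $\xi\in\Gamma$, then
\[
\Res_{\lambda,M/\ell}\big(\lambda\one_{\{|\cdot-\xi|\ge tb\}}\big)(\xi)\lesssim M^{-c}e^{-ct}.
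\]
\end{itemize}
\end{lemma}
{\bf Proof.}
(1) Dilate so that $a=1$. Let $\Phi:=1-\Pi_11$. Then $0\le\Phi\le1$, $-\dv(A\nabla\Phi)=1-\Phi$, and $\Phi\lesssim d^\alpha$ by the boundary H\"older estimate. Let $\kappa$ be the flux of $\Phi$. We claim that
\begin{equation}\label{kap}
\int_\Gamma F^2\dd\kappa\lesssim r^\alpha\big(\|\nabla F\|^2+r^{-1}\|F\|_\Gamma^2\big),\qquad0<r\le1 .
\end{equation}
Put $X=F(1-d/r)_+$ and $Y=\|\nabla X\|^2+r^{-2}\|X\|^2$. By \eqref{tr}, $Y\lesssim\|\nabla F\|^2+r^{-1}\|F\|_\Gamma^2$. Testing the equation for $\Phi$ with $\Phi X^2$ gives $\|X\nabla\Phi\|^2\lesssim r^{2\alpha}Y$. Hence
\[
\int_\Gamma F^2\dd\kappa=\int_\Omega(1-\Phi)X^2-\E_\Omega(\Phi,X^2)\lesssim r^\alpha Y,
\]
which proves \eqref{kap}. In particular $\kappa(\Delta(\eta,1))\lesssim1$.

Let $u=\Res_{1,\beta}1$ and $U=u-\Phi=\Pi_1(u|_\Gamma)\ge0$. Since $\Phi$ vanishes on $\Gamma$,
\[
\E(U,\varphi)+\int_\Omega U\varphi+\beta\int_\Gamma U\varphi=\int_\Gamma\varphi\dd\kappa .
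\]
Fix $p\ge2$ with $\alpha(p-1)>n$. Put $R=1+\sqrt{k/\beta}$ and $\chi=c_p|x-\xi|/R$, with $c_p$ small. Test with $U^{p-1}e^{-\chi}$, and write $F=U^{p/2}e^{-\chi/2}$. The terms containing $\nabla\chi$ are absorbed, because $|\nabla\chi|^2\le c_p^2$ and $k|\nabla\chi|^2\le c_p^2\beta$. By H\"older's inequality and \eqref{kap} with $r=1/\beta$,
\[
Z:=\|\nabla F\|^2+\beta\|F\|_\Gamma^2\lesssim\int_\Gamma U^{p-1}e^{-\chi}\dd\kappa\lesssim v(R)^{1/p}(\beta^{-\alpha}Z)^{1-1/p}.
\]
Thus $Z\lesssim v(R)\beta^{-\alpha(p-1)}$. Since $\rho(1/\beta)\le R\le\beta\rho(1/\beta)$, the mean of $u^p$ over $\Delta(\xi,R_{1/\beta})$ is at most $C\beta^{n-\alpha(p-1)}$. Lemma~\ref{LH} applies to $u$ with $\ell=1/\beta$, and \eqref{int} proves (1).

(2) Let $u=\Res_{\lambda,1/\ell}(\lambda\one_{\{|\cdot-\xi|\ge tb\}})\in[0,1]$. Test with $ue^{-c|x-\xi|/b}$. Since $k/b^2\le1/\ell$, we obtain
\[
\ell^{-1}\int_{\Delta(\xi,b)}u^2\dd\sigma\lesssim\lambda\int_{\{|x-\xi|\ge tb\}}e^{-c|x-\xi|/b}\dd x\lesssim b^{n-1}e^{-ct}.
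\]
As $\ell\le b$, Lemma~\ref{LH} and \eqref{int} give $u(\xi)\lesssim e^{-ct}$. The quantity in (2) is at most $u(\xi)$, and by (1) it is at most $CM^{-c}$. Take the geometric mean. $\Box$

\begin{proposition}\label{Plow}
If $\ell\le r_*$, $\lambda=\ell^{-2}$ and $|\xi-\eta|\le cR_\ell$, then $q_\ell^\lambda(\xi,\eta)\gtrsim R_\ell^{-n}$.
\end{proposition}
{\bf Proof.}
The function $Q^\lambda_{\ell'}1\le1$ decreases in $\ell'$. Hence \eqref{res} gives $1-Q^\lambda_{1/\beta}1\le e\,\Res_{\lambda,\beta}\lambda$. By Lemma~\ref{Lsm}~(1), $Q^\lambda_{\ell/(2m)}1\ge1/2$ for a fixed integer $m$, so $Q^\lambda_{\ell/2}1\ge2^{-m}$. By \eqref{qup} with $a=\ell$, half of this mass lies in $\Delta(\xi,C\rho)$. The Cauchy--Schwarz inequality then gives
\[
q^\lambda_\ell(\xi,\xi)=\|q^\lambda_{\ell/2}(\xi,\cdot)\|_\Gamma^2\gtrsim R_\ell^{-n},
\]
and \eqref{qH} completes the proof. $\Box$
\medskip

The next estimate is the source of the factor $\theta$. It says that the semigroup averages harmonic measure at the scale $\rho(\ell)$.
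\begin{proposition}\label{Pkey}
Let $V$ be $a$-admissible and fix $\gamma>0$. For $\ell>0$, $\xi\in\Gamma$ and $z\in\Ob$,
\begin{equation}\label{key}
a^{-n}\int_\Gamma q^V_\ell(\xi,\eta)e^{-\gamma|\eta-z|/a}\nu_a({\rm d}\eta)\lesssim\theta(\xi,\rho(\ell),a)\,E_a(|\xi-z|,\ell),
\end{equation}
with constants depending also on $\gamma$.
\end{proposition}
{\bf Proof.}
If $\rho(\ell)\ge a$, this follows from \eqref{qup}, \eqref{sub} and \eqref{nu}. Assume that $b:=\rho(\ell)<a$. We may take $\gamma$ small. Define
\[
g(x):=\theta(x,b,a)e^{-\gamma|x-z|/a},\qquad x\in\Ob .
\]
By \eqref{nu}, it suffices to prove $Q_\ell^V(g\nu_b)\lesssim g$ on $\Gamma$. By (H1),
\begin{equation}\label{slow}
g(x)\lesssim g(y)(1+|x-y|/b)^Ce^{\gamma|x-y|/b}.
\end{equation}

\underline{Step 1.} We show that $\Pi_V(g|_\Gamma)\lesssim g$ in $\Omega$. If $d(x)>a$, then $\theta(x,b,a)\asymp a/b$, and the claim follows from \eqref{pi3}. Otherwise put $r_0=\max\{d(x),b\}$, so that $h(x,r_0)\asymp h(x,b)$. Divide $\Gamma$ into $\Delta(x,r_0)$, dyadic annuli about $x$ of radii $r\in[r_0,a]$, and the remaining outer region. On the piece of radius $r$, (H2) gives
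\[
g\lesssim\frac ab\Big(\frac br\Big)^\alpha\frac{h(x,r)}{h(x,a)}e^{-\gamma|x-z|/a}.
\]
By \eqref{pi3}, this piece has $\Pi_V(x,\cdot)$-mass at most $Ch(x,r_0)/h(x,r)$. It therefore contributes at most $C(b/r)^\alpha g(x)$. The outer region obeys the same bound with $r=a$, by the exponential factor in \eqref{pi3}. Summing over $r$ proves the claim.

\underline{Step 2.} Let $\lambda=b^{-2}$, and let $S:=\lambda\Pi_\lambda^*g$. This is the measure $\lambda\int_\Omega g(x)\Pi_\lambda(x,\cdot)\dd x$ on $\Gamma$. We have
\begin{equation}\label{S}
S(\Delta(\eta,b))\lesssim b^{n-1}g(\eta),\qquad S\gtrsim b^{-1}g\nu_b .
\end{equation}
The first bound follows from \eqref{pi3} and \eqref{slow}. For the second, \eqref{pi1} gives $\Pi_\lambda(x,{\rm d}\eta)\gtrsim b^{-n}\nu_b({\rm d}\eta)$ when $|x-\eta|\le b$ and $d(x)\ge cb$.

Put $T:=L_\lambda-L_V=\Pi_\lambda^*(\lambda-V)\Pi_V$. It preserves positivity, because $0\le\lambda-V\le2\lambda$. Step~1 gives
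\begin{equation}\label{Tg}
Tg\lesssim S .
\end{equation}
Let $\beta=M/\ell$. By \eqref{res}, Lemma~\ref{Lsm}~(2) and \eqref{slow},
\begin{equation}\label{Rg}
\int_0^\infty e^{-\beta\ell'}Q^\lambda_{\ell'}S\dd\ell'\lesssim M^{-c}g\qquad\mbox{on }\Gamma .
\end{equation}
Finally, for $\ell/(2m+2)\le\ell'\le\ell$, \eqref{qup} with $a=b$ gives
\begin{equation}\label{qbar}
q^\lambda_{\ell'}(\xi,\eta)\lesssim(m+1)^nb^{-n}e^{-c|\xi-\eta|/b}.
\end{equation}
By \eqref{S} and \eqref{slow}, the kernel on the right maps $S$ to at most $C(m+1)^nb^{-1}g$.

\underline{Step 3.} The forms of $L_V$ and $L_\lambda$ are equivalent norms, and $T\ge0$ as a form. So the Neumann series for the resolvent of $L_V=L_\lambda-T$ converges in the form domain. All its terms preserve positivity. Tonelli's theorem and the uniqueness of Laplace transforms give, for almost every $\ell'$,
\[
Q^V_{\ell'}S=\sum_{m\ge0}\ \int_{\ell_0+\dots+\ell_m=\ell'}Q^\lambda_{\ell_0}TQ^\lambda_{\ell_1}\cdots TQ^\lambda_{\ell_m}S .
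\]
Let $\ell'\in[\ell/2,\ell]$. In the $m$-th term, one of the $m+1$ times is at least $\ell/(2m+2)$. Replace the corresponding kernel by the right-hand side of \eqref{qbar}. Insert the factor $e^M\prod e^{-\beta\ell_i}\ge1$, the product being over the other $m$ times, and integrate these times independently over $(0,\infty)$. By \eqref{Tg} and \eqref{Rg}, the term is at most
\[
Ce^M(m+1)^{n+1}(CM^{-c})^mb^{-1}g .
\]
Fix $M$ so that $CM^{-c}\le1/2$. Summing and using continuity in $(\xi,\ell')$, we get $Q_\ell^VS\lesssim b^{-1}g$. The second bound in \eqref{S} finishes the proof. $\Box$

\begin{remark}\label{Rneg}\rm
In case (B), after decreasing $c_0$, the constant potential $V=-c_0$ satisfies \eqref{adm} with $a=r_*$ once $\|u\|_\Gamma^2$ is added to the left-hand side. This addition does not affect the Dirichlet problem. It replaces $Q^V_\ell$ by $e^{-\ell}Q^V_\ell$ and adds only a bounded boundary source in Lemma~\ref{LH}. Hence Lemma~\ref{Lpi}~(2) holds for this $V$, and so do Propositions~\ref{Pup} and~\ref{Pkey} for $\ell\le1$, with the same proofs. We regard it as admissible in what follows.
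\end{remark}

\section{Proof of Theorems~\ref{T1}--\ref{T3}}
We first construct the kernel $K$.
\begin{lemma}\label{LK}
Let $V\ge0$ be bounded. There is a continuous function $K^V(\xi,\eta;s,\ell)\ge0$ on $\Gamma\times\Gamma\times\R\times(0,\infty)$, vanishing for $s\le0$, such that
\begin{equation}\label{lap}
\int_0^\infty e^{-\lambda s}K^V(\xi,\eta;s,\ell)\dd s=q_\ell^{V+\lambda}(\xi,\eta)
\end{equation}
for every real $\lambda$ for which $V+\lambda$ is admissible. The function $e^{-s}K^V$ is bounded when $\ell$ lies in a compact set.
\end{lemma}
{\bf Proof.}
For large $\beta$, $(L_{V+\lambda}+\beta)^{-1}f$ is the trace of the solution to the problem with form $\E(u,\varphi)+\int_\Omega(V+\lambda)u\varphi+\beta\int_\Gamma u\varphi$ and boundary source $f$. Applying $(-\partial_\lambda)^j$ produces $j!$ times a product of positivity preserving operators. By Leibniz' rule and the formula $Q_\ell=\lim_m(1+\ell L/m)^{-m}$, the function $\lambda\mapsto q_\ell^{V+\lambda}(\xi,\eta)$ is completely monotone. Bernstein's theorem gives \eqref{lap} with a measure in $s$. After multiplication by $e^{-s}$, this measure is weakly continuous in $(\xi,\eta,\ell)$, since its Laplace transform is continuous.

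The forms depend holomorphically on $\lambda$, so \eqref{lap} extends to $\operatorname{Re}\lambda>0$. Let $\operatorname{Re}\lambda=1$, with $r=|\lambda|^{-1/2}$ small, and let $U=\Pi_{V+\lambda}f$. Testing with $\min\{d/r,1\}^2\,\overline U$ gives $\int_{\{d>r\}}|U|^2\lesssim r^2\|\nabla U\|^2$. By \eqref{tr},
\[
\|f\|_\Gamma^2\lesssim r\|\nabla U\|^2\lesssim r\operatorname{Re}\Lambda_{V+\lambda}(f,\overline f).
\]
Hence $\|Q_\ell^{V+\lambda}\|_{2\to2}\le e^{-c\ell|\lambda|^{1/2}}$. Since $|q_\ell^{V+\lambda}|\le q_\ell^{V+1}$, the semigroup property gives
\[
|q_{3\ell}^{V+\lambda}|\le e^{-c\ell|\lambda|^{1/2}}\sup q_{2\ell}^{V+1}.
\]
Fourier inversion on the line $\operatorname{Re}\lambda=1$ proves the lemma. $\Box$
\medskip

For $x\in\Gamma$, interpret $\pi^V(x,s;{\rm d}\xi)\dd s$ as the unit mass at $(s,\xi)=(0,x)$. Extend $K^V$ to $x,y\in\Ob$ by
\begin{equation}\label{ext}
K^V(x,y;s,\ell):=\int K^V(\xi,\eta;s-s_1-s_2,\ell)\,\pi^V(x,s_1;{\rm d}\xi)\,\pi^V(y,s_2;{\rm d}\eta)\dd s_1\dd s_2,
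\end{equation}
and put $K:=K^0$. The Laplace transform of $K^V$ in $s$ is the kernel of $\Pi_{V+\lambda}Q_\ell^{V+\lambda}\Pi_{V+\lambda}^*$. For $\lambda>0$, the function $\Pi_{V+\lambda}f$ is continuous on $\Ob$ if $f\in C_c(\Gamma)$ or $f=1$. So the measures $e^{-s}\pi^V(x,s;{\rm d}\xi)\dd s$ are weakly continuous in $x\in\Ob$, and $K^V$ is continuous on $\Ob\times\Ob\times\R\times(0,\infty)$.

Let $0\le V\le V'$, and let $*$ denote convolution in $s$. Duhamel's formula with \eqref{diff}, applied to $V+\lambda$ and $V'+\lambda$, and the uniqueness of Laplace transforms give
\begin{equation}\label{duh}
(K^V-K^{V'})(\xi,\eta;\cdot,\ell)=\int_0^\ell\!\!\int_\Omega(V'-V)(z)\,K^{V'}(\xi,z;\cdot,\ell-\ell')*K^V(z,\eta;\cdot,\ell')\dd z\dd\ell'
\end{equation}
for almost all $(\xi,\eta,s)$. In particular $K^{V'}\le K^V$. Since $K^\lambda=e^{-\lambda s}K$, taking $V=0$ and $V'=\lambda\to0$ gives
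\begin{equation}\label{sK}
sK(\xi,\eta;s,\ell)=\int_0^\ell\!\!\int_\Omega\big[K(\xi,z;\cdot,\ell-\ell')*K(z,\eta;\cdot,\ell')\big](s)\dd z\dd\ell'.
\end{equation}
Bounds deduced from these identities hold everywhere, by continuity.

We use the following choice of scale. Let $s\le D^2$, $r\ge0$ and $\tau\in(0,1)$, and put
\[
X:=\frac{\ell^2}s+\frac{r^2}{s+k\ell},\qquad a_0:=\min\Big\{r_*,\sqrt{\frac s{1+\tau X}}\Big\}.
\]
Then $s/a_0^2\le C+\tau X$. For $a\le a_0$ we have $\ell/a\ge\sqrt\tau\,\ell^2/s$ and $ar\le(s+k\ell)/\sqrt\tau$, so $e_a(r,\ell)\ge\frac12\sqrt\tau X$. Hence, given $C_2,c_2>0$, we can fix $\tau$ so small that
\begin{equation}\label{opt}
C_2s/a_0^2-c_2e_a(r,\ell)\le C-cX\qquad\mbox{for all }a\le a_0 .
\end{equation}

\begin{lemma}\label{LI}
Fix $\gamma>0$. For $\xi\in\Gamma$ and $x\in\Ob$, set
\[
I_\gamma(\xi,x;s,\ell):=s^{-n/2}\int_0^s\!\!\int_\Gamma K(\xi,\eta;s',\ell)e^{-\gamma|x-\eta|^2/s}\nu_{\sqrt s}({\rm d}\eta)\dd s'.
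\]
If $s\le D^2$, then $I_\gamma\asymp\theta(\xi,\rho,\sqrt s)\Psi_c(\xi,x)$, with constants depending also on $\gamma$. In case {\rm(B)} with $\ell\le1<s$, the same holds up to factors $s^{\pm C}$.
\end{lemma}
{\bf Proof.}
If $x^*$ is a nearest boundary point to $x$, then $|x-\eta|^2\asymp d(x)^2+|x^*-\eta|^2$. So we may assume that $x\in\Gamma$. Put $r=|\xi-x|$, and first let $s\le D^2$.

For the upper bound take $a=a_0$. Then
\[
\int_0^sK\dd s'\le e^{s/a^2}q_\ell^{a^{-2}},\qquad e^{-\gamma|x-\eta|^2/s}\le e^{\gamma s/a^2}e^{-\gamma|x-\eta|/a}.
\]
Changing the radius $\sqrt s$ to $a$ costs a power of $\sqrt s/a$. So Proposition~\ref{Pkey} gives
\[
I_\gamma\lesssim\theta(\xi,\rho,\sqrt s)\,v(\sqrt{s+k\ell})^{-1}e^{Cs/a^2-ce_a(r,\ell)},
\]
and we apply \eqref{opt}.

For the lower bound, let $\ell'\le r_*$ and $\lambda=\ell'^{-2}$. By \eqref{lap} and Propositions~\ref{Pup} and~\ref{Plow}, for a large constant $C_3$,
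\begin{equation}\label{ndl}
\int_0^{C_3\ell'^2}K(\xi,\eta;s',\ell')\dd s'\ge q^\lambda_{\ell'}-e^{-C_3/2}q^{\lambda/2}_{\ell'}\gtrsim R_{\ell'}^{-n}
\qquad\mbox{if }|\xi-\eta|\le cR_{\ell'} .
\end{equation}
Put $Y=C(1+X)$, $m=\lceil C'Y\rceil$ and $\ell'=\ell/m$, with $C$ and $C'$ large. Then $\ell'\le r_*$, $mC_3\ell'^2\le s$, and
\[
mR_{\ell'}=\min\{\ell+\sqrt{mk\ell},\,mr_*\}.
\]
The semigroup property of $Q^\lambda$ says that $K$ is a convolution semigroup in $\ell$, with convolution over $\Gamma$ and $s$. Chain \eqref{ndl} through $m$ balls of radius $cR_{\ell'}$ along a curve in $\Gamma$. We obtain
\begin{equation}\label{chain}
\int_0^sK(\xi,\eta;s',\ell)\dd s'\ge e^{-CY}v(\rho)^{-1}\qquad\mbox{if }|\xi-\eta|\le c\ell+\sqrt{Yk\ell}.
\end{equation}
Note that $\rho^2\lesssim Y(s+k\ell)$.

If $k\ell\le s$, restrict $\eta$ to $\Delta(\xi,c\min\{\rho,\sqrt s\})$. There $e^{-\gamma|x-\eta|^2/s}\ge e^{-CY}$. By \eqref{nu}, this ball has $\nu_{\sqrt s}$-measure comparable to $\min\{\rho,\sqrt s\}^n\theta(\xi,\rho,\sqrt s)$. Thus $I_\gamma\gtrsim e^{-CY}s^{-n/2}\theta(\xi,\rho,\sqrt s)$.

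If $k\ell>s$, then $\theta=1$, and \eqref{chain} applies to all $\eta\in\Delta(x,\sqrt s)$. Thus $I_\gamma\gtrsim e^{-CY}v(\sqrt{s+k\ell})^{-1}$. This proves the lower bound in both cases.

Finally, let $\ell\le1<s$ in case (B). The lower bound follows from the case $s=1$. For the upper bound, use $\int_0^sK\dd s'\le q_\ell^{-c_0}$, Proposition~\ref{Pkey} and Remark~\ref{Rneg}. $\Box$
\medskip

\noindent{\bf Proof of Theorem~\ref{T2}.}
In Steps 1 and 2, $\xi,\eta\in\Gamma$ and $r=|\xi-\eta|$.

\underline{Step 1.} We prove the upper bound on $\Gamma\times\Gamma$. Let $a\le r_*$ and $d(z)\ge a/2$. Insert \eqref{pi4} in \eqref{ext}, and use
\[
\int_0^\infty e^{c_0s'/a^2}K^{V_a}\dd s'=q_\ell^{V_a-c_0a^{-2}}.
\]
Since $|z-\eta|\ge d(z)$ for $\eta\in\Gamma$, Proposition~\ref{Pkey} gives
\begin{equation}\label{deep}
K^{V_a}(\xi,z;s,\ell)\lesssim a^{-2}e^{-cs/a^2-cd(z)/a}\,\theta(\xi,\rho(\ell),a)\,E_a(|\xi-z|,\ell).
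\end{equation}
The same bound holds for $K^{V_{a/2}}$. Also $0\le V_{a/2}-V_a\le4a^{-2}\one_{\{d>a/2\}}$.

We substitute these bounds into \eqref{duh}. By \eqref{sub}, integrating the factor with the smaller $\ell_i$,
\[
\int_\Omega e^{-cd(z)/a}E_a(|\xi-z|,\ell_1)E_a(|z-\eta|,\ell_2)\dd z\lesssim a\,E_a(r,\ell_1+\ell_2).
\]
By \eqref{th},
\[
\int_0^\ell\theta(\xi,\rho(\ell-\ell'),a)\,\theta(\eta,\rho(\ell'),a)\dd\ell'\lesssim\ell\,\theta(\xi,\rho,a)\,\theta(\eta,\rho,a).
\]
The convolution in $s$ gives $se^{-cs/a^2}\lesssim a^2e^{-cs/(2a^2)}$. Therefore
\begin{equation}\label{piece}
(K^{V_a}-K^{V_{a/2}})(\xi,\eta;s,\ell)\lesssim a^{-3}e^{-cs/a^2}\,\ell\,\theta(\xi,\rho,a)\,\theta(\eta,\rho,a)\,E_a(r,\ell).
\end{equation}
By \eqref{qup}, $\int K^{V_a}\dd s=q_\ell^{V_a}\to0$ as $a\to0$. Hence, for any finite $a_0\le r_*$, $K^{V_{a_0}}$ is the sum of the differences \eqref{piece} over $a=2^{-j}a_0$, $j\ge0$.

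Let $s\le D^2$, and choose $a_0$ as in \eqref{opt}. Since $V_{a_0}\le a_0^{-2}$, we have $K\le e^{s/a_0^2}K^{V_{a_0}}$. Replacing $a$ by $\sqrt s$ in the prefactors of \eqref{piece} costs $(\sqrt s/a)^C$, and $\sum_a(\sqrt s/a)^Ce^{-cs/a^2}\lesssim1$. By \eqref{opt},
\begin{equation}\label{bup}
K(\xi,\eta;s,\ell)\lesssim s^{-3/2}e^{-cs/D^2}\,\ell\,\theta(\xi,\rho,\sqrt s)\,\theta(\eta,\rho,\sqrt s)\,\Psi_c(\xi,\eta).
\end{equation}

Now let $\ell\le1<s$ in case (B), and take $a_0=r_*$. By \eqref{pi1} and Remark~\ref{Rneg}, \eqref{deep} holds with $a=r_*$ for $K$ itself. So $K-K^{V_{r_*}}$ satisfies the bound \eqref{piece} with $a=r_*$. Adding this term to the sum gives \eqref{bup} again.

\underline{Step 2.} We prove the lower bound on $\Gamma\times\Gamma$. Put $R=\sqrt{s+k\ell}$ and
\[
Z:=\big\{z\in\Omega\cap B(\xi,R):\ c\min\{\sqrt s,D\}\le d(z)\le\sqrt s\big\}.
\]
Then $|Z|\gtrsim\min\{\sqrt s,D\}\,v(R)$, and $H(z)\asymp\sqrt s$ on $Z$. Let $z\in Z$, $s_1\in[s/3,2s/3]$ and $\ell_1\in[\ell/3,2\ell/3]$. For $\zeta\in\{\xi,\eta\}$, formula \eqref{ext}, the bound \eqref{pi1} and Lemma~\ref{LI} give
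\[
K(\zeta,z;s_1,\ell_1)\gtrsim s^{-1}e^{-Cs/D^2}I_C(\zeta,z;s/4,\ell_1)
\gtrsim\frac{\theta(\zeta,\rho,\sqrt s)}{s\,v(R)}\,e^{-C(s/D^2+\ell^2/s+r^2/R^2)} .
\]
Restrict the integral in \eqref{sK} to these values of $z$, $s_1$ and $\ell_1$. This gives the reverse of \eqref{bup}, with $C$ in place of $c$.

\underline{Step 3.} Let $x,y\in\Ob$. In \eqref{ext} put $s_0=s-s_1-s_2$. One of $s_0,s_1,s_2$ is at least $s/3$.

On the region $s_0\ge s/3$, use \eqref{bup}. Integrate $s_1$ and $s_2$ over $[0,s]$ by \eqref{pi2}. Apart from the factor $s^{-3/2}e^{-cs/D^2}$, the contribution is at most a constant times
\[
\ell\iint\theta(\xi,\rho,\sqrt s)\,\theta(\eta,\rho,\sqrt s)\,\Psi_c(\xi,\eta)\,e^{-c(|x-\xi|^2+|y-\eta|^2)/s}\,\omega^x({\rm d}\xi)\,\omega^y({\rm d}\eta).
\]

The region $s_1\ge s/3$ has measure zero if $x\in\Gamma$. Otherwise use \eqref{pi1} for $\pi(x,s_1;\cdot)$, and integrate $s_0$ and $s_2$ over $[0,s]$. By Lemma~\ref{LI} and \eqref{pi2}, apart from the same factor, the contribution is at most a constant times
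\[
H(x)\int\theta(\eta,\rho,\sqrt s)\,\Psi_c(x,\eta)\,e^{-c|y-\eta|^2/s}\,\omega^y({\rm d}\eta).
\]
The region $s_2\ge s/3$ is symmetric.

Each of these expressions, with $C$ in place of $c$, is also a lower bound. To see this, restrict the other two time variables to $[0,s/4]$, and use Step~2 and the lower bounds in Lemmas~\ref{Lpi} and~\ref{LI}.

Finally, $d(y)\le|y-\eta|$ and the triangle inequality give
\[
\Psi_c(x,\eta)\,e^{-c|y-\eta|^2/s}\asymp\Psi_c(x,y)\,e^{-c|y-\eta|^2/s},
\]
and similarly in the variable $x$. So the three expressions are comparable to the three terms of $W_c(x,y)\Psi_c(x,y)$. This proves \eqref{main}. $\Box$
\medskip

\noindent{\bf Proof of Theorem~\ref{T1}.}
By \eqref{main} and \eqref{nu}, $K\lesssim\ell^{\alpha-1}$ for small $\ell$, locally uniformly in $s>0$. For $\ell$ in a compact subset of $(0,\infty)$, $K$ is locally bounded and continuous in $s\in\R$. By dominated convergence, the right-hand side of \eqref{rep} is continuous.

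Let $\mu=\epsilon\dd x+\delta\dd\sigma$, and let $u$ solve $\E(u,\varphi)+\lambda\int u\varphi\dd\mu=\int f\varphi\dd\mu$. Test first with $\varphi\in H_0^1(\Omega)$, and then with $\varphi$ in the range of $\Pi_{\epsilon\lambda}$. This gives
\[
u=\epsilon\int_0^\infty\!\!\int_\Omega e^{-\epsilon\lambda s}G_0(\cdot,y,s)f(y)\dd y\dd s
+\Pi_{\epsilon\lambda}(L_{\epsilon\lambda}+\delta\lambda)^{-1}\big(\epsilon\Pi^*_{\epsilon\lambda}f+\delta f|_\Gamma\big).
\]
Hence the resolvent has the following kernel with respect to $\mu$:
\[
\int_0^\infty e^{-\epsilon\lambda s}G_0(x,y,s)\dd s+\int_0^\infty\!\!\int_0^\infty e^{-\lambda(\epsilon s+\delta\ell)}K(x,y;s,\ell)\dd s\dd\ell .
\]
This is the Laplace transform in $t$ of $\epsilon^{-1}$ times the right-hand side of \eqref{rep}. Test against two nonnegative functions in $C_c(\Ob)$. The uniqueness of Laplace transforms and continuity in $t$ prove \eqref{rep}. $\Box$
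\medskip

\noindent{\bf Proof of Theorem~\ref{T3}.}
If $\epsilon s+\delta\ell=t\le T_*$, then $\min\{\sqrt s,\ell\}\le D$. So (1) follows from Theorems~\ref{T1} and~\ref{T2}.

For (2), recall that $D=1$. The semigroup preserves positivity and constants, so it suffices to consider $t=T_*=\max\{\epsilon,\delta\}$. On the segment $\epsilon s+\delta\ell=T_*$ we have $s\ge1/2$ or $\ell\ge1/2$. There \eqref{main} gives
\[
K\lesssim\ell^{\alpha-1}e^{-cs}\quad\mbox{if }\ell\le1/2,\qquad K\lesssim e^{-c(s+\ell^2)}\quad\mbox{if }\ell\ge1/2,
\]
and $K\gtrsim1$ if $s,\ell\in[1/4,1]$. If $\delta\le\epsilon$, then $s=1-\delta\ell/\epsilon$, and the integral in \eqref{rep} is comparable to $1$. If $\delta\ge\epsilon$, then $s=(1-\ell)\delta/\epsilon$, and it is comparable to $\epsilon/\delta$. In both cases $G_0(x,y,T_*/\epsilon)\lesssim e^{-cT_*/\epsilon}\lesssim\epsilon/(\epsilon+\delta)$. $\Box$

\section{Explicit forms of the estimates}
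{\bf Proof of Theorem~\ref{T4}.}
In (1) and (2) we may assume $s\le D^2$, since powers of $s/D^2$ are absorbed by $e^{-cs/D^2}$. We use the fact that $\omega^x(\Delta(x,2d(x)))\gtrsim1$, which follows from \eqref{pi2}.

(1) If $h\asymp d$, then $\theta\asymp1$ on $\Gamma$. Hence
\[
\Theta_c(x)\asymp e^{-cd(x)^2/s},\qquad H(x)\asymp\min\{d(x),\sqrt s\}.
\]
The factor $\Psi_c$ absorbs the difference between $W_c$ and $d(x)+d(y)+\ell$.

(2) By Dahlberg's theorem \cite{Dah}, $\omega=w\,\sigma$, where the $L^2$ mean of $w$ on each $\Delta(\zeta,r)$ is at most a constant times its $L^1$ mean. By (H3), $\theta(\xi,\rho,r)$ is comparable to the ratio of the means of $w$ on $\Delta(\xi,\rho)$ and $\Delta(\xi,r)$. Therefore
\begin{equation}\label{RH}
\int_{\Delta(\zeta,r)}\theta(\xi,\rho,r)\,\nu_r({\rm d}\xi)\asymp r^n,\qquad\zeta\in\Gamma,\quad\rho\le r\le D.
\end{equation}
Here the upper bound uses the reverse H\"older inequality. The lower bound follows from the Cauchy--Schwarz inequality, applied to the $\omega$-measures of balls of radius $\rho$ covering $\Delta(\zeta,r)$.

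Put $r_0=d(x)+\rho$, and suppose that $r_0\le\sqrt s$. By \eqref{pi2} and \eqref{RH}, the ball $\Delta(x,2r_0)$ contributes an amount comparable to $\theta(x,r_0,\sqrt s)$ to $\Theta_c(x)$. A dyadic annulus of radius $r\in[r_0,\sqrt s]$ contributes at most
\[
C\frac{h(x,r_0)}{h(x,r)}\theta(x,r,\sqrt s)=C\frac{r_0}r\theta(x,r_0,\sqrt s).
\]
The outer region obeys the same bound with $r=\sqrt s$. So $\Theta_c(x)\asymp\theta(x,r_0,\sqrt s)$.

If $r_0>\sqrt s$, we have $\Theta_c(x)\asymp e^{-cd(x)^2/s}$. This is immediate when $\rho\ge\sqrt s/2$. Otherwise $d(x)\ge\sqrt s/2$, and it follows from \eqref{pi2} and \eqref{RH} with $r=\sqrt s$.

(3) On the segment in \eqref{rep} we have $s+k\ell\asymp t$. In case (B) we may assume $t\le T_*$, by Theorem~\ref{T3}~(2).

Let $t\le1$. Where $\ell\le t/(2\delta)$, we have $s\asymp t$ and $\Theta_c\lesssim(t/\ell)^{(1-\alpha)/2}$. So $\int W_c\dd\ell\lesssim t^{3/2}$ over this part. Where $\ell\ge t/(2\delta)$, we have $\Theta_c\lesssim1$. Since $H(x)\lesssim\sqrt s\min\{1,(d(x)/\sqrt s)^\alpha\}$,
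\[
\int_0^{t/\epsilon} s^{-3/2}\big(H(x)+H(y)+t\big)e^{-c(d(x)+d(y)+t)^2/s}\dd s\lesssim1 .
\]
These two bounds give the upper estimate. For the lower estimate put $m=\min\{d(x)+d(y)+t,\sqrt t\}$, and integrate over $s\in[cm^2,2cm^2]$. There $\ell\asymp t$, $\theta\asymp1$ and $H(x)+H(y)+\ell\gtrsim m$. Also $(d(x)+d(y)+\ell)^2/s\lesssim1+(d(x)+d(y))^2/t$.

Let $t\ge1$ in case (G). The part $\ell\ge t/(2\delta)$ carries an additional factor $e^{-ct}$. On the other part, $s\asymp t$ and $\Theta_c\lesssim1+(\sqrt t/\ell)^{1-\alpha}$, so $\int W_ce^{-c\ell^2/t}\dd\ell\lesssim t$. Together with (H4), this gives the upper estimate. If $\min\{d(x),d(y)\}\ge\sqrt t$, the lower estimate holds already for $G_0$. Otherwise $d(x)+d(y)\lesssim\sqrt t+|x-y|$, and we integrate over $\ell\in[c\sqrt t,2c\sqrt t]$.

(4) For $s\le\rho^2$ we have $\theta=1$, $s+k\ell\le2\rho^2$, and $v(\rho)\lesssim(1+\ell/\sqrt s)^nv(\sqrt{s+k\ell})$. Also $\int_0^\infty\ell s^{-3/2}e^{-c\ell^2/s}\dd s\lesssim1$. So this range contributes at most $Cv(\rho)^{-1}e^{-cr^2/\rho^2}$. For $s\ge\rho^2$,
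\[
K\lesssim\ell s^{-1-N/2}\,\theta(\xi,\rho,\sqrt s)\,\theta(\eta,\rho,\sqrt s)\,e^{-cr^2/s-cs/D^2}.
\]
By (H1) and \eqref{tail}, the integral over this range is bounded by a constant times the second term in (4). The lower bounds come from $s\in[\ell^2,2\ell^2]$ and, when $\rho\le D$, from $s\in[(\rho+r)^2,2(\rho+r)^2]$. When $\rho>D$, the first term in (4) dominates the second. $\Box$

\end{document}
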